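\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ga}{\mathrm{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Regular Galois extensions with few specializations]{On regular Galois extensions with few specializations over number fields}
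\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a number field and $G$ a non-trivial finite group which is the group of some Galois extension $E/F(T)$ with $E/F$ regular. Legrand proved that $E$ can be chosen so that some Galois extensions of $F$ with group $G$ are not among its specializations. We show that, for every $\varepsilon>0$, it can be chosen so that, over every number field containing $F$, it has at most $x^\varepsilon$ specializations of discriminant at most $x$, for large $x$. Its specializations have density zero among the Galois extensions with group $G$, and even among those which are specializations over every completion. K\"onig and Legrand derived conclusions of this type from the abc-conjecture; ours are unconditional. We also show that Legrand's original extensions, obtained by replacing $T$ with $T^k$, are non-parametric over all number fields containing $F$ once $k$ has enough divisors.
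\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and $G$ a finite group. Many solutions of the inverse Galois problem for $G$ over $F$ come from an {\it $F$-regular Galois extension} with group $G$, that is, a Galois extension $E/F(T)$ with group $G$ such that $E\cap\overline{\Qq}=F$. If there is one, $G$ is called a {\it regular Galois group over $F$}, and Hilbert's irreducibility theorem shows that most specializations of $E/F(T)$ have group $G$. The subject of this paper is the share of the Galois extensions with group $G$ that a single $E/F(T)$ provides. Terminology is recalled in \S2.

\begin{definition}
Let $K$ be a field containing $F$. An $F$-regular Galois extension $E/F(T)$ with group $G$ is {\it $G$-parametric over $K$} if the specializations of $EK/K(T)$ include all Galois extensions of $K$ with group $G$.
\end{definition}

Legrand \cite[Theorem 1.3]{Leg18} proved that each non-trivial regular Galois group $G$ over $F$ has an $F$-regular realization which is not $G$-parametric over $F$. He obtains it from a given realization by replacing $T$ with $T^k$ for suitable $k$. K\"onig \cite{Koe17} showed that $T^k$ may be replaced by almost any rational function of a given degree at least $2$. Both proofs use primes modulo which no branch point is rational. This local obstruction disappears when $F$ is enlarged, and \cite[Remark 3.2(2)]{Leg18} leaves open whether one integer $k$ can serve for all finite extensions of $F$. Realizations which stay non-parametric under every finite base change are given in \cite[\S5]{Leg18} for groups other than cyclic $p$-groups, but over an unspecified number field, or under a conjecture of Fried. For various families of groups, it was later shown that no realization is parametric \cite{KL18,KLN19}.

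The quantitative problem was studied over $\Qq$ by K\"onig and Legrand \cite{KL21}, following Granville's work \cite{Gra07} on the case $G=\Zz/2\Zz$. Assuming the abc-conjecture, they bound the number of specializations of discriminant at most $x$ by a small power of $x$ when there are many branch points, and deduce that these specializations have density zero. Under the same conjecture, for abelian groups and for certain realizations of groups with non-trivial center, they show that most extensions which are specializations everywhere locally are not specializations. Their unconditional density theorems concern a few groups, such as $\Zz/2\Zz$ and $S_3$, and rest on local obstructions. These works suggest the following question.

\begin{question} \label{ques}
Does every non-trivial regular Galois group $G$ over $F$ have an $F$-regular realization whose specializations have density zero over every number field containing $F$? Can this happen for reasons which are not local?
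\end{question}

We answer both parts affirmatively. Let $K\supseteq F$ be a number field and, for a finite extension $L/K$, let $D(L)$ be the norm of its relative discriminant. Denote by $\Nc(E,K,x)$ the number of specializations $L/K$ of $EK/K(T)$ with $D(L)\leq x$. Denote by $\Nc^{\rm loc}(E,K,x)$ the number of Galois extensions $L/K$ with group $G$ and $D(L)\leq x$ such that $LK_v/K_v$ is a specialization of $EK_v/K_v(T)$ for every place $v$ of $K$.

\begin{theorem} \label{thm main}
Let $F$ be a number field and $G$ a non-trivial regular Galois group over $F$. For every $0<\varepsilon<1$, there is an $F$-regular Galois extension $E'/F(T)$ with group $G$ such that, for every number field $K\supseteq F$ and all sufficiently large $x$ (depending on $K$),
$$\Nc(E',K,x)\leq x^{\varepsilon}\qquad\text{and}\qquad \Nc(E',K,x)\leq \Nc^{\rm loc}(E',K,x)^{\varepsilon}.$$
It can be taken with at most $c/\varepsilon$ branch points, where $c$ depends only on $G$ and $F$.
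\end{theorem}

In particular, among the Galois extensions of $K$ with group $G$, ordered by discriminant, the specializations of $E'K/K(T)$ have density zero. Thus $E'/F(T)$ is $G$-parametric over no number field containing $F$. The number of branch points has the optimal order of magnitude in $\varepsilon$, since the first inequality requires at least $1/(|G|\varepsilon)$ of them (Remark \ref{rk optimal}). More precisely, starting from any realization $E/F(T)$, we construct a pullback $E'/F(T)$ which has exactly the same specializations as $E/F(T)$ over every local field, and which loses almost all of them over every number field. See Theorem \ref{thm main 2}.

The method also settles the point left open in \cite[Remark 3.2(2)]{Leg18}.

\begin{theorem} \label{thm power}
Let $E/F(T)$ be an $F$-regular Galois extension with non-trivial group $G$ and $r$ branch points, none equal to $0$ or $\infty$. If the integer $k\geq 1$ has more than $5r^2$ positive divisors, then the extension obtained by replacing $T$ with $T^k$ is $G$-parametric over no number field containing $F$.
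\end{theorem}

The condition on $k$ holds on a set of integers of density $1$.

The main tool is Proposition \ref{prop count}. It bounds the number of specializations in terms of the number of {\it Galois orbits} of branch points. That number can only increase with the base field, which explains the uniformity in $K$. The bound gives nothing when there are few orbits. In particular, we do not prove the expectation of \cite[\S1.1]{KL21} that every realization of genus at least $2$ has a specialization set of density zero, and Theorem \ref{thm power} does not cover prime values of $k$.

After the preliminaries of \S2, we deduce Theorem \ref{thm main} from Proposition \ref{prop count} in \S3, and prove that proposition in \S4. In \S5, we prove Theorem \ref{thm power}, produce curves violating the Hasse principle, and treat finitely generated base fields.

\section{Basics}

In this section, $F$ is a number field and $E/F(T)$ is an $F$-regular Galois extension with non-trivial group $G$. The absolute Galois group of a field $K$ is denoted by $\Ga_K$.

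\subsection{Specializations} \label{ss spec}

Let $f:X\to\Pp^1$ be the cover of smooth projective $F$-curves corresponding to $E/F(T)$. Let $B\subset\Pp^1(\overline{\Qq})$ be its set of branch points, and put $r=|B|\geq 2$ and $U=\Pp^1\setminus B$. For a number field $K\supseteq F$ and a prime number $\ell$, let $m_\ell(E,K)$ be the number of $\Ga_K$-orbits of branch points whose ramification index is divisible by $\ell$. Clearly $m_\ell(E,K)\geq m_\ell(E,F)$.

Let $K\supseteq F$ be any field and $t\in U(K)$. The fibre $f^{-1}(t)$ is a $G$-torsor over $K$, so it defines a homomorphism $\rho_t:\Ga_K\to G$, up to conjugation. The {\it specialization} of $EK/K(T)$ at $t$ is the fixed field $(EK)_t$ of the kernel of $\rho_t$. We write $E_t$ when $K$ is understood, and we put
$$\Sp(E,K)=\{(EK)_t : t\in U(K)\}.$$
This set is unaffected by a change of variable in ${\rm PGL}_2(F)$.

Twisting the Galois action on $X(\overline K)$ by a continuous homomorphism $\rho:\Ga_K\to G$ gives a cover $X^\rho\to\Pp^1$ over $K$. The {\it twisting lemma} \cite{Deb99,DeG12} states that $X^\rho$ has a $K$-point above $t\in U(K)$ if and only if $\rho_t$ is conjugate to $\rho$. It holds for Galois covers over any field.

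We need a version of Krasner's lemma which is uniform in the local field.

\begin{lemma} \label{Krasner}
Let $v$ be a finite place of $F$ and $t_0\in U(F)$. There is a neighbourhood $\Omega$ of $t_0$ in $U(\overline{F_v})$ such that, for every finite extension $K/F_v$ and every $t\in\Omega\cap U(K)$, the homomorphisms $\rho_t,\rho_{t_0}:\Ga_K\to G$ are conjugate.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the local ring of $\Pp^1_F$ at $t_0$. Choose $y\in E$, integral over $\mathcal{O}$, which separates the geometric points of $f^{-1}(t_0)$. The polynomial $Q(T,Y)=\prod_{g\in G}(Y-g(y))\in\mathcal{O}[Y]$ has unit discriminant. Hence $\mathcal{O}[y]$ is integrally closed, and $g(y)=Q_g(T,y)$ for some $Q_g\in\mathcal{O}[Y]$. For $t$ in a Zariski neighbourhood of $t_0$, the fibre $f^{-1}(t)$ is then the set of roots of $Q(t,Y)$, on which $G$ acts through the polynomials $Q_g(t,Y)$.

If $t$ is $v$-adically close enough to $t_0$, sending each root of $Q(t,Y)$ to the nearest root of $Q(t_0,Y)$ is a bijection, and by continuity it commutes with $G$. The required closeness does not involve $K$. The bijection also commutes with $\Ga_K$, which acts by isometries.
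\end{proof}

\subsection{Pullbacks} \label{ss pull}

Assume $\infty\notin B$ and let $\varphi\in F[T]$ be non-constant. The map $\varphi:\Pp^1\to\Pp^1$ is totally ramified above $\infty$, where $f$ is unramified. The two corresponding extensions of $\overline{\Qq}(T)$ therefore intersect trivially. As one of them is Galois, they are linearly disjoint. So the pullback of $f$ along $\varphi$ defines an $F$-regular Galois extension with group $G$, which we denote by $\varphi^*E/F(T)$.

Suppose that $\varphi$ is unramified above $B$. Then the branch point set of $\varphi^*E/F(T)$ is $\varphi^{-1}(B)$, and its inertia groups and fibre at a point $s$ are those of $f$ at $\varphi(s)$. In particular, $\Sp(\varphi^*E,K)\subseteq\Sp(E,K)$ for every field $K\supseteq F$.

\subsection{Ramification in specializations} \label{ss ram}

Let $K\supseteq F$ be a number field, with ring of integers $O_K$ and degree $n$ over $\Qq$. For a non-zero ideal $\dd$ of $O_K$, let $\Nm\dd$ be its norm and $\omega(\dd)$ its number of prime factors. We use the standard bound $C^{\omega(\dd)}\ll(\Nm\dd)^\eta$, valid for fixed $C\geq1$ and $\eta>0$. Here and below, implied constants may depend on $K$, on the extensions of $K(T)$ considered, and on $\eta$.

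For a finite extension $L/K$, let $R(L)$ be the product of the norms of the prime ideals of $O_K$ which ramify in $L$. If $[L:K]\leq|G|$, the usual bounds for the different give
\begin{equation} \label{eq RD}
R(L)\leq D(L)\ll R(L)^{|G|}.
\end{equation}

Assume $\infty\notin B$. Put $P(T)=\prod_{b\in B}(T-b)\in F[T]$, let $P_1,\dots,P_h$ be the monic irreducible factors of $P$ over $K$, and let $e_j$ be the ramification index of $f$ at the roots of $P_j$. The following is Beckmann's theorem \cite[Proposition 4.2]{Bec91}; see also \cite[\S2.2]{Leg16}.

\begin{lemma} \label{Beckmann}
There is a finite set $S$ of prime ideals of $O_K$ such that the following holds for every prime $\pp\notin S$.

\noindent
{\rm(1)} The $P_j$ are $\pp$-integral, $P$ is separable modulo $\pp$, and $\pp$ is unramified in $E_\infty$.

\noindent
{\rm(2)} For $t\in K\setminus B$, at most one index $j$ satisfies $v_\pp(P_j(t))>0$. If there is none, $\pp$ is unramified in $E_t$. Otherwise, the ramification index of $\pp$ in $E_t$ is $e_j/\gcd(e_j,v_\pp(P_j(t)))$.
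\end{lemma}

\subsection{Densities} \label{ss dens}

Keep the notation of \S\ref{ss ram}. Fix a $\Zz$-basis of $O_K$ and let $\|t\|$ be the largest absolute value of a coordinate of $t\in O_K$. Densities in $O_K$ refer to the boxes $\|t\|\leq H$ with $H\to\infty$, and ``almost all'' means ``outside a set of density zero''.

One has $|\Nm_{K/\Qq}(t)|\ll\|t\|^n$. Together with Lemma \ref{Beckmann}, this gives, for $H\geq1$,
\begin{equation} \label{eq size}
R(E_t)\ll H^{nr}\qquad(t\in O_K\setminus B,\ \|t\|\leq H).
\end{equation}
It also shows that distinct elements of a residue class modulo $\dd$ are at distance $\gg(\Nm\dd)^{1/n}$. Cutting a box into cubes of about this size, we get, uniformly in $t_0$ and $\dd$,
\begin{equation} \label{eq class}
\#\{t\in t_0+\dd:\|t\|\leq H\}\ll \frac{H^n}{\Nm\dd}+1.
\end{equation}

We use Hilbert's irreducibility theorem in the following form (\cite{Coh81}, \cite[Chapter 3]{Ser92}): given a finite extension $L/K$, one has $\Gal(E_tL/L)=G$ for almost all $t\in O_K$.

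\begin{definition} \label{def miss}
A $K$-regular Galois extension $E'/K(T)$ {\it misses $E$ over $K$} if $E_t\notin\Sp(E',K)$ for almost all $t\in O_K$. For an $F$-regular Galois extension $E'/F(T)$, this terminology refers to $E'K/K(T)$.
\end{definition}

In that case, repeated use of Hilbert's theorem gives infinitely many linearly disjoint specializations of $EK/K(T)$ with group $G$ which lie outside $\Sp(E',K)$. This is the (non-$G$-parametricity) condition of \cite[Theorem 3.1]{Leg18}.

\section{Proof of Theorem \ref{thm main}}

We derive Theorem \ref{thm main} from the more precise Theorem \ref{thm main 2}.

\subsection{Statement of Theorem \ref{thm main 2}}

Let $F$ be a number field and $E/F(T)$ an $F$-regular Galois extension with non-trivial group $G$. We keep the notation $f,B,r,U,P$ of \S2 and assume, after a change of variable, that $\infty\notin B$.

\begin{theorem} \label{thm main 2}
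For every integer $m\geq5$, there is a polynomial $\varphi\in F[T]$ of degree $2mr+1$, unramified above $B$, such that $E'=\varphi^*E$ has the following properties.

\vspace{1mm}

\noindent
{\rm(1)} For every finite extension $K$ of a completion of $F$, one has $\Sp(E',K)=\Sp(E,K)$.

\vspace{1mm}

\noindent
{\rm(2)} For every number field $K\supseteq F$ and every $\eta>0$,
$$\#\{L\in\Sp(E',K):R(L)\leq x\}\ll x^{5/m+\eta}.$$

\noindent
{\rm(3)} If $m>5r$, then $E'$ misses $E$ over every number field $K\supseteq F$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm main 2} and \ref{thm main}}

There are five steps.

\subsubsection{Construction of $\varphi$}

Put $d=2mr+1$. Choose integers $c_1,\dots,c_m$ such that the sets $B+c_i$ are pairwise disjoint and do not contain $0$, and put
$$W(T)=\prod_{i=1}^m P(T-c_i)^2.$$
Then $W(0)\neq0$. By the Chinese remainder theorem, there is $\psi\in F[T]$ of degree less than $2mr$ with
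$$\psi(T)\equiv T-c_i \pmod{P(T-c_i)^2}\qquad(1\leq i\leq m).$$
For a positive integer $a$, put
$$\varphi_a(T)=\psi(T)+\frac{T\,W(T)}{a}.$$
This polynomial has degree $d$ and leading coefficient $1/a$. It satisfies
\begin{equation} \label{eq interp}
\varphi_a(b+c_i)=b,\qquad\varphi_a'(b+c_i)=1\qquad(b\in B,\ 1\leq i\leq m).
\end{equation}
Fix a prime number $\ell$ dividing the ramification index of some $b_0\in B$.

\begin{lemma} \label{lemma orbits}
For all but finitely many $a$, the polynomial $\varphi_a$ is unramified above $B$ and $m_\ell(\varphi_a^*E,F)\geq m$.
\end{lemma}

\begin{proof}
Let $b\in B$ and suppose that $z$ is a multiple root of $\varphi_a-b$. By \eqref{eq interp}, $W(z)\neq0$. If $z=0$, then $\psi'(0)+W(0)/a=0$, which holds for at most one $a$. If $z\neq0$, then $-1/a$ is a critical value of $(\psi-b)/(TW)$. This rational function is non-constant, since its numerator is non-zero and has smaller degree than its denominator. So it has only finitely many critical values, and the first assertion follows.

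If $\varphi_a$ is unramified above $B$, the points $b_0+c_1,\dots,b_0+c_m$ are branch points of $\varphi_a^*E/F(T)$ with the same ramification index as $b_0$. They lie in distinct $\Ga_F$-orbits, because the sets $B+c_i$ are $\Ga_F$-stable and disjoint.
\end{proof}

\subsubsection{Specializations over local fields}

Choose a positive integer $a_0$ such that, with $A=O_F[1/a_0]$, the following conditions hold:

\vspace{1mm}

\noindent
(a) $P$ and $\psi$ lie in $A[T]$, and the discriminant of $P$ is a unit of $A$;

\noindent
(b) $f^{-1}(U)\to U$ extends to a finite \'etale $G$-cover $\mathcal{X}\to\mathcal{U}$, where $\mathcal{U}=\Pp^1_A\setminus\{P=0\}$, and the fibres of $\mathcal{X}$ over ${\rm Spec}\,A$ are geometrically connected;

\noindent
(c) every prime number $p\leq(2|G|rd)^2$ divides $a_0$.

\vspace{1mm}

\noindent
Condition (b) is obtained by spreading out. In the next proof, the use of twisting and of the Weil bound at large primes follows D\`ebes and Ghazi \cite{DeG12}.

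\begin{lemma} \label{lemma local}
Let $a$ be a sufficiently large power of $a_0$ and $\varphi=\varphi_a$. Then, for every place $v$ of $F$, every finite extension $K/F_v$ and every $t\in U(K)$, there is $s\in\Pp^1(K)$ such that $\varphi(s)\in U(K)$ and $\rho_{\varphi(s)}$ is conjugate to $\rho_t$.
\end{lemma}

\begin{proof}
If $v$ is archimedean, then $\varphi$ is surjective on $\Pp^1(K)$, since $d$ is odd.

Next, let $v$ be one of the finitely many places dividing $a_0$. By Lemma \ref{Krasner} with $t_0=\infty$, there is $\lambda>0$, independent of $K$, such that $s=\infty$ works whenever $t=\infty$ or $|t|_v>\lambda$. Suppose $|t|_v\leq\lambda$. We have
$$\varphi(aZ)=\psi(aZ)+Z\,W(aZ)=\psi(0)+W(0)Z+a\,\theta_a(Z),$$
where $\theta_a$ is a polynomial of degree at most $d$ whose coefficients are $v$-adically bounded independently of $a$. Put $\lambda'=\max(\lambda,|\psi(0)|_v)/|W(0)|_v$. If $|a|_v$ is small enough, in terms of $\psi$, $W$ and $\lambda$ only, then
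$$z\longmapsto\frac{t-\psi(0)-a\,\theta_a(z)}{W(0)}$$
maps $\{z\in K:|z|_v\leq\lambda'\}$ into itself and is a contraction. Its fixed point $z$ satisfies $\varphi(az)=t$.

Finally, let $v$ be a finite place not dividing $a_0$. Let $O$ be the valuation ring of $K$ and $\kappa$ its residue field, with $q$ elements. The polynomial $\varphi$ lies in $O[T]$ and has unit leading coefficient, so it defines a morphism $\Pp^1_O\to\Pp^1_O$.

Suppose that $t$ reduces to a root of $P$ in $\kappa$. By (a) and Hensel's lemma, $t$ is congruent to a root $b\in O$ of $P$. By \eqref{eq interp}, $b+c_1$ reduces to a simple root of $\varphi-t$. Hensel's lemma then gives $s\in O$ with $\varphi(s)=t$.

Otherwise $t\in\mathcal{U}(O)$. By (b), $\rho_t$ is unramified, so it comes from a homomorphism $\rho:\Ga_\kappa\to G$. Let $V\to\varphi^{-1}(\mathcal{U}_\kappa)$ be the pullback of $\mathcal{X}_\kappa\to\mathcal{U}_\kappa$. The reduction of $\varphi$ is totally ramified above $\infty\in\mathcal{U}(\kappa)$, so $V$ is geometrically connected, by the argument of \S\ref{ss pull}. The complement of $\varphi^{-1}(\mathcal{U}_\kappa)$ in $\Pp^1_\kappa$ has at most $rd$ geometric points, and $q$ is prime to $|G|$ by (c). Hence the smooth completion of $V$ has at most $|G|rd$ geometric points outside $V$ and, by the Riemann--Hurwitz formula, genus at most $|G|rd/2$. The same is true of the twist $V^\rho$. The Weil bound and (c) give
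$$|V^\rho(\kappa)|\geq q+1-|G|rd\sqrt q-|G|rd>0.$$
By the twisting lemma, there is $\bar s\in\Pp^1(\kappa)$ such that $\varphi(\bar s)\in\mathcal{U}(\kappa)$ and the fibre of $\mathcal{X}$ at $\varphi(\bar s)$ is the torsor defined by $\rho$. Lift $\bar s$ to $s\in\Pp^1(O)$. The fibres of $\mathcal{X}$ at $\varphi(s)$ and at $t$ are $G$-torsors over $O$ with isomorphic special fibres. As $O$ is complete, they are isomorphic.
\end{proof}

\subsubsection{The extension $E/F(T)$ has many specializations}

Lower bounds like (1) below are well known; see \cite{Deb17} and, for the method of counting ramified primes, \cite{DZ94}. We give a proof because we need an exponent independent of $K$.

\begin{lemma} \label{lemma many}
Let $K\supseteq F$ be a number field.

\noindent
{\rm(1)} For large $x$, the number of $L\in\Sp(E,K)$ with group $G$ and $R(L)\leq x$ is $\gg x^{1/r}/\log x$.

\noindent
{\rm(2)} Let $\mathcal{L}$ be a set of finite extensions of $K$ such that $\#\{L\in\mathcal{L}:R(L)\leq x\}\ll x^\alpha$ for some $0\leq\alpha<1/r$. Then $E_t\notin\mathcal{L}$ for almost all $t\in O_K$.
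\end{lemma}

\begin{proof}
Let $S$ be as in Lemma \ref{Beckmann} and $n=[K:\Qq]$.

(1) Pick $t_0\in O_K\setminus B$ with $\rho_{t_0}$ surjective. By the Chebotarev density theorem, there are finitely many primes whose Frobenius elements are mapped by $\rho_{t_0}$ to all the conjugacy classes of $G$. Apply Lemma \ref{Krasner}, over $K$, at these primes. We obtain a non-zero ideal $\mm$ such that, for $t\equiv t_0\pmod\mm$, the image of $\rho_t$ meets every conjugacy class of $G$. By Jordan's lemma, this image is $G$.

Let $\pp\notin S$ be a prime, not dividing $\mm$, modulo which $P$ has a root. By the pigeonhole principle, $\mm\pp$ contains some $\pi\neq0$ with $\|\pi\|\ll(\Nm\pp)^{1/n}$. Then $|\Nm_{K/\Qq}(\pi)|\ll\Nm\pp$, so $v_\pp(\pi)=1$ if $\Nm\pp$ is large. Choose $t\in O_K$ with $t\equiv t_0\pmod\mm$ and $v_\pp(P(t))>0$. After reducing $t$ modulo $\pi O_K$, we have $\|t\|\ll(\Nm\pp)^{1/n}$. As $P$ is separable modulo $\pp$, we may assume $v_\pp(P(t))=1$, replacing $t$ with $t+\pi$ if necessary. Then $E_t/K$ has group $G$, is ramified at $\pp$ by Lemma \ref{Beckmann}, and satisfies $R(E_t)\ll(\Nm\pp)^r$ by \eqref{eq size}.

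Thus $R(E_t)\leq x$ if $\Nm\pp\leq c_0x^{1/r}$, for a suitable constant $c_0>0$. By the Chebotarev density theorem, the number of such primes $\pp$ with $x^{1/(2r)}\leq\Nm\pp\leq c_0x^{1/r}$ is $\gg x^{1/r}/\log x$. An extension $L$ with $R(L)\leq x$ is ramified at no more than $2r$ of them, and (1) follows.

(2) Fix $\eta>0$ with $\alpha+\eta<1/r$. Given $L\in\mathcal{L}$, let $\dd$ be the product of the primes outside $S$ which ramify in $L$, so that $\Nm\dd\leq R(L)\ll\Nm\dd$. By Lemma \ref{Beckmann}, the elements $t\in O_K$ with $E_t=L$ lie in at most $r^{\omega(\dd)}$ classes modulo $\dd$. By \eqref{eq class}, the number of those with $\|t\|\leq H$ is
$$\ll R(L)^{\eta}\left(\frac{H^n}{R(L)}+1\right).$$
By \eqref{eq size}, there are none unless $R(L)\ll H^{nr}$. Fix $y\geq1$ and sum over the $L\in\mathcal{L}$ with $R(L)>y$, in dyadic ranges of $R(L)$. The total is
$$\ll H^n y^{\alpha+\eta-1}+H^{nr(\alpha+\eta)},$$
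with a constant independent of $y$, and the second term is $o(H^n)$. The finitely many $L\in\mathcal{L}$ with $R(L)\leq y$ account for $o(H^n)$ values of $t$, by Hilbert's theorem. So $\{t\in O_K:E_t\in\mathcal{L}\}$ has upper density $\ll y^{\alpha+\eta-1}$. Letting $y$ tend to infinity proves (2).
\end{proof}

\subsubsection{A counting result}

The following statement, which concerns an arbitrary regular Galois extension, is proved in \S4.

\begin{proposition} \label{prop count}
Let $K$ be a number field, $E'/K(T)$ a $K$-regular Galois extension and $\ell$ a prime number. Assume $m_\ell(E',K)\geq m$ for some integer $m\geq5$. Then, for every $\eta>0$, the number of points $t\in\Pp^1(K)$ which are not branch points and satisfy $R(E'_t)\leq x$ is $\ll x^{5/m+\eta}$.
\end{proposition}

Combining it with Lemma \ref{lemma many}(2), applied to $\mathcal{L}=\Sp(E',K)$, gives a criterion for non-parametricity.

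\begin{corollary} \label{cor crit}
Let $K\supseteq F$ be a number field and $E'/K(T)$ a $K$-regular Galois extension. If $m_\ell(E',K)>5r$ for some prime number $\ell$, then $E'$ misses $E$ over $K$.
\end{corollary}

\subsubsection{Conclusion}

Let $a$ be a power of $a_0$ which is large enough for Lemmas \ref{lemma orbits} and \ref{lemma local}, and put $E'=\varphi_a^*E$. Part (1) of Theorem \ref{thm main 2} follows from Lemma \ref{lemma local} and \S\ref{ss pull}. For every number field $K\supseteq F$, we have $m_\ell(E',K)\geq m_\ell(E',F)\geq m$. So parts (2) and (3) follow from Proposition \ref{prop count} and Corollary \ref{cor crit}. This proves Theorem \ref{thm main 2}.

For Theorem \ref{thm main}, take $m=\lfloor5r|G|/\varepsilon\rfloor+1$. The extension $E'/F(T)$ has $r(2mr+1)\leq 13r^3|G|/\varepsilon$ branch points. Let $K\supseteq F$ be a number field. By part (2) and \eqref{eq RD}, there is $\beta<\varepsilon/(r|G|)$ such that $\Nc(E',K,x)\ll x^\beta$. By part (1), every specialization of $EK/K(T)$ becomes a specialization of $E'K_v/K_v(T)$ over each completion $K_v$. Hence Lemma \ref{lemma many}(1) and \eqref{eq RD} give
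$$\Nc^{\rm loc}(E',K,x)\gg \frac{x^{1/(r|G|)}}{\log x}.$$
Both inequalities of Theorem \ref{thm main} follow for large $x$. \qed

\begin{remark} \label{rk optimal}
By Lemma \ref{lemma many}(1) and \eqref{eq RD}, every $F$-regular realization $E'/F(T)$ of $G$ with $r'$ branch points satisfies $\Nc(E',F,x)\gg x^{1/(r'|G|)}/\log x$. So the bound $\Nc(E',F,x)\leq x^\varepsilon$ forces $r'\geq1/(|G|\varepsilon)$. In particular, no single realization satisfies it for all $\varepsilon>0$.
\end{remark}

\section{Proof of Proposition \ref{prop count}}

Apart from finitely many, the primes ramified in a specialization are distributed among the orbits of branch points. Some five orbits receive only a small part of them. We show in \S4.1 that the primes attached to five branch points almost determine the specialization point, and we count in \S4.2.

\subsection{A uniform finiteness lemma}

The reduction to finitely many curves of genus at least $2$ in the next proof is of the kind used by Darmon and Granville \cite{DaG95}. To make it quantitative, we use the theorem of Dimitrov, Gao and Habegger \cite[Theorem 1.1]{DGH21}: if $Y$ is a smooth projective geometrically irreducible curve of genus $\gamma\geq2$ over a number field $M$, with Jacobian $J$, then
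\begin{equation} \label{eq DGH}
|Y(M)|\leq C_0^{\,1+{\rm rank}\,J(M)},
\end{equation}
where $C_0\geq1$ depends only on $\gamma$ and $[M:\Qq]$. We only need twists of a fixed curve, for which a bound of this shape is due to Silverman \cite{Sil93}.

Let $M$ be a number field, $\ell$ a prime number and $b_0,\dots,b_4$ distinct elements of $M$. Put
$$u_i(T)=\frac{T-b_i}{T-b_0}\qquad(1\leq i\leq4).$$
For a finite set $\Sigma$ of primes of $O_M$, let $Z(\Sigma)$ be the set of all $t\in M\setminus\{b_0,\dots,b_4\}$ such that $\ell$ divides $v_\PP(u_i(t))$ for every $i$ and every $\PP\notin\Sigma$.

\begin{lemma} \label{lemma five}
There is a constant $C$, independent of $\Sigma$, such that $|Z(\Sigma)|\leq C^{1+|\Sigma|}$.
\end{lemma}

\begin{proof}
For $w=(w_1,\dots,w_4)\in(M^\times)^4$, let $Y_w$ be the smooth projective model of the curve
$$w_i\,y_i^\ell=u_i(T)\qquad(1\leq i\leq4),$$
and let $J_w$ be its Jacobian. The $u_i$ are independent modulo $\ell$-th powers in $\overline{\Qq}(T)$. Hence $Y_w$ is geometrically irreducible, and over $\overline{\Qq}$ the map $T:Y_w\to\Pp^1$ is a Galois cover with group $(\Zz/\ell\Zz)^4$. It is branched exactly at $b_0,\dots,b_4$, with ramification index $\ell$. The genus $\gamma$ of $Y_w$ is thus given by
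$$2\gamma-2=\ell^4\left(-2+5\left(1-\frac1\ell\right)\right)=\ell^3(3\ell-5)>0.$$
Write $Y_1$ and $J_1$ when $w=(1,1,1,1)$.

We may replace $M$ with a fixed finite extension and $\Sigma$ with the set of primes above it, and we may add a fixed finite set of primes to $\Sigma$. Indeed, these operations can only enlarge $Z(\Sigma)$, and they multiply $1+|\Sigma|$ by a bounded factor. So assume that the $\ell$-th roots of unity and the points of $J_1[\ell]$ are rational over $M$. Assume also that $\Sigma$ contains the primes above $\ell$ and the primes of bad reduction of $J_1$, and that the ring of $\Sigma$-integers is principal.

Let $\Lambda\subset M^\times/(M^\times)^\ell$ be the group of classes whose valuations outside $\Sigma$ are divisible by $\ell$. Each such class is represented by a $\Sigma$-unit. By Dirichlet's unit theorem,
$$\dim_{\mathbb{F}_\ell}\Lambda\leq|\Sigma|+[M:\Qq].$$
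Fix $\Sigma$-units representing the elements of $\Lambda$. If $t\in Z(\Sigma)$ and $w_i$ is the representative of the class of $u_i(t)$, then $t$ is the $T$-coordinate of a point of $Y_w(M)$. It remains to bound $|Y_w(M)|$ for these $|\Lambda|^4$ tuples $w$.

Let $\Gamma$ be the Galois group of the maximal extension of $M$ unramified at all finite primes outside $\Sigma$. By Kummer theory, $H^1(\Gamma,\Zz/\ell\Zz)\cong\Lambda$. The curve $Y_w$ becomes isomorphic to $Y_1$ over $M_w=M(\sqrt[\ell]{w_1},\dots,\sqrt[\ell]{w_4})$, which is an abelian $\ell$-extension of $M$ unramified at the finite primes outside $\Sigma$. This has two consequences.

First, $J_w$ has good reduction outside $\Sigma$. So the Kummer map embeds $J_w(M)/\ell J_w(M)$ into $H^1(\Gamma,J_w[\ell])$.

Second, $\Gamma$ acts on $J_w[\ell]$ through the $\ell$-group $\Gal(M_w/M)$. So $J_w[\ell]$ has a composition series with $2\gamma$ factors, each isomorphic to $\Zz/\ell\Zz$ with trivial action.

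The cohomology exact sequences now give
$${\rm rank}\,J_w(M)\leq\dim_{\mathbb{F}_\ell}H^1(\Gamma,J_w[\ell])\leq2\gamma\dim_{\mathbb{F}_\ell}\Lambda.$$
By \eqref{eq DGH}, we obtain $|Z(\Sigma)|\leq\ell^{\,4\dim\Lambda}\,C_0^{\,1+2\gamma\dim\Lambda}$, and the lemma follows.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop count}}

After a change of variable, $\infty$ is not a branch point of $E'/K(T)$. We disregard the point $t=\infty$. Apply \S\ref{ss ram} to $E'/K(T)$, and let $P$, $P_j$, $e_j$ and $S$ now refer to this extension. Number the factors so that $\ell$ divides $e_1,\dots,e_m$. Let $M$ be the splitting field of $P$ over $K$, and fix a root $\beta_j\in M$ of each $P_j$.

Let $t\in K$ satisfy $P(t)\neq0$ and $R(E'_t)\leq x$. For $1\leq j\leq m$, let $\dd_j(t)$ be the product of the primes $\pp\notin S$ for which $v_\pp(P_j(t))$ is positive and not divisible by $\ell$. By Lemma \ref{Beckmann}, the ideals $\dd_j(t)$ are pairwise coprime. By the same lemma, and since $\ell$ divides $e_j$, each of their prime factors ramifies in $E'_t$. Therefore
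$$\prod_{j=1}^m\Nm\dd_j(t)\leq x.$$
Let $j_0,\dots,j_4$ be the indices of five smallest factors of this product. The ideal $\dd=\dd_{j_0}(t)\cdots\dd_{j_4}(t)$ then satisfies
$$\Nm\dd\leq x^{5/m}.$$

Put $b_i=\beta_{j_i}$, and let $\Sigma$ be the set of primes of $O_M$ lying above a prime of $S$ or a prime factor of $\dd$. We claim that $t\in Z(\Sigma)$. Let $\PP\notin\Sigma$ and let $\pp$ be the prime of $O_K$ below it. The roots of $P$ are $\PP$-integral and distinct modulo $\PP$. If $v_\pp(t)<0$, then $v_\PP(t-b_i)=v_\PP(t)$ for all $i$, so $v_\PP(u_i(t))=0$. If $v_\pp(t)\geq0$, then $t$ is congruent modulo $\PP$ to at most one root of $P$. Hence $v_\PP(t-b_i)$ is either $0$ or $v_\PP(P_{j_i}(t))$. The latter number is a multiple of $v_\pp(P_{j_i}(t))$, which is divisible by $\ell$ because $\pp$ does not divide $\dd_{j_i}(t)$. This proves the claim.

We have $|\Sigma|\leq[M:K](|S|+\omega(\dd))$. By Lemma \ref{lemma five}, there is a constant $C_1$ such that at most $C_1^{1+\omega(\dd)}$ points $t$ give rise to the same indices $j_0,\dots,j_4$ and the same ideal $\dd$. There are at most $m^5$ choices of indices, and $O_K$ has $\ll y$ ideals of norm at most $y$. So the number of points $t$ is at most
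$$m^5\sum_{\Nm\dd\leq x^{5/m}}C_1^{1+\omega(\dd)}\ll x^{5/m+\eta},$$
as required. \qed

\begin{remark}
The number $5$ serves only to make the genus of $Y_w$ at least $2$. It may be replaced by $4$ if $\ell=3$, and by $3$ if $\ell\geq5$.
\end{remark}

\section{Variants}

\subsection{Proof of Theorem \ref{thm power}}

Let $E/F(T)$ be an $F$-regular Galois extension with non-trivial group $G$ and branch point set $B$, with $|B|=r$ and $0,\infty\notin B$. For $k\geq1$, let $E^{(k)}/F(T)$ be its pullback along $T^k$; this is the extension called $E_k/F(T)$ in \cite{Leg18}. Let $\tau(k)$ be the number of positive divisors of $k$, and let $\delta$ be the smallest degree over $F$ of a branch point. Since $\delta\leq r$, Theorem \ref{thm power} is a consequence of the next statement.

\begin{proposition} \label{prop power}
If $\tau(k)>5r\delta$, then $E^{(k)}$ misses $E$ over every number field $K\supseteq F$.
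\end{proposition}

For example, $k=120$ works for every extension with exactly three branch points, all in $F^\times$.

\begin{proof}
Let $b\in B$ have degree $\delta$ over $F$, and let $\ell$ be a prime factor of its ramification index $e$. Let $Z$ be the set of all $k$-th roots of those points of $B$ whose ramification index is divisible by $\ell$. As $T^k$ is unramified above $B$, the set $Z$ consists exactly of the branch points of $E^{(k)}/F(T)$ with ramification index divisible by $\ell$. The field $K(Z)$ is Galois over $K$, and it contains $b$ and the group $\mu_k$ of $k$-th roots of unity. Put $\Gamma=\Gal(K(Z)/K)$. The stabilizer $\Gamma_b$ of $b$ has index at most $\delta$ in $\Gamma$.

\vspace{1mm}

\noindent
(a) Assume that every $\sigma\in\Gamma_b$ fixes a point of $Z$. If $\sigma$ fixes $z\in Z$ and $\zeta\in\mu_k$, then it fixes $\zeta z\in Z$. So the sets of fixed points satisfy $|Z^\sigma|\geq|\mu_k^\sigma|$. By the orbit counting lemma,
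$$m_\ell(E^{(k)},K)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}|Z^\sigma|\geq\frac1\delta\cdot\frac1{|\Gamma_b|}\sum_{\sigma\in\Gamma_b}|\mu_k^\sigma|.$$
The last average is the number of orbits of $\Gamma_b$ on $\mu_k$. It is at least $\tau(k)$, because roots of unity of different orders are not conjugate. Hence $m_\ell(E^{(k)},K)>5r$, and Corollary \ref{cor crit} applies.

\vspace{1mm}

\noindent
(b) Assume that some $\sigma\in\Gamma_b$ fixes no point of $Z$. Here we use the local obstruction of \cite{Leg16,Leg18}. Let $\mathcal{P}$ be the set of primes of $O_K$ whose Frobenius class in $\Gamma$ contains $\sigma$, without the exceptional primes of Lemma \ref{Beckmann} for $E$ and for $E^{(k)}$. By the Chebotarev density theorem, $\sum_{\pp\in\mathcal{P}}1/\Nm\pp$ diverges.

Let $\pp\in\mathcal{P}$. The polynomial $\prod_{z\in Z}(T-z)$ has no root modulo $\pp$. By Lemma \ref{Beckmann}, the ramification index of $\pp$ in every member of $\Sp(E^{(k)},K)$ is prime to $\ell$. On the other hand, the minimal polynomial $P_1$ of $b$ over $K$ has a simple root modulo $\pp$. So $v_\pp(P_1(t))=1$ on at least $\Nm\pp-1$ classes of $O_K$ modulo $\pp^2$. For $t$ in these classes, $\pp$ has ramification index $e$ in $E_t$, and thus $E_t\notin\Sp(E^{(k)},K)$.

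By the Chinese remainder theorem, the upper density of the set of $t\in O_K$ with $E_t\in\Sp(E^{(k)},K)$ is at most each finite partial product of
$$\prod_{\pp\in\mathcal{P}}\left(1-\frac{\Nm\pp-1}{(\Nm\pp)^2}\right).$$
This infinite product is zero, which completes the proof.
\end{proof}

\subsection{Twists violating the Hasse principle}

Under the abc-conjecture, twists violating the Hasse principle are obtained in \cite{CW18} for hyperelliptic curves, and in \cite{KL21} for covers whose group has non-trivial center. Our construction gives the following unconditional statement.

\begin{proposition} \label{prop Hasse}
Let $G$ be a non-trivial regular Galois group over $F$ which is not cyclic of prime power order. There is a geometrically irreducible Galois cover $X'\to\Pp^1$ over $F$, with group $G$, that has the following property. For every number field $K\supseteq F$, there are infinitely many epimorphisms $\rho:\Ga_K\to G$ such that the projective curve $X'^{\rho}$ has points over all completions of $K$ but no $K$-point.
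\end{proposition}

\begin{proof}
Choose an $F$-regular realization $E/F(T)$ of $G$, unbranched at $\infty$, whose inertia groups are proper subgroups of $G$. The last condition is automatic if $G$ is not cyclic. Otherwise $G$ is a product of two non-trivial cyclic groups, and we take the compositum of regular realizations of the two factors with disjoint branch point sets.

Let $X'\to\Pp^1$ correspond to the extension $E'/F(T)$ constructed in \S3, with $m>5r$. Its inertia groups are also proper. Given $K$, let $K_1/K$ be a finite extension over which all ramification points of $X'$ are rational. For almost all $t\in O_K$, the homomorphism $\rho=\rho_t$ attached to $E$ satisfies $\rho(\Ga_{K_1})=G$, and $E_t\notin\Sp(E',K)$. These $t$ provide infinitely many $\rho$.

By Lemma \ref{lemma local} and the twisting lemma, $X'^\rho$ has points over all completions of $K$. By the twisting lemma again, a $K$-point of $X'^\rho$ would be a ramification point. It would be fixed by $\Ga_{K_1}$ for both the usual and the twisted action, hence fixed by $\rho(\Ga_{K_1})=G$. This contradicts the fact that the inertia groups are proper.
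\end{proof}

The restriction on $G$ is necessary. If $G$ is cyclic of prime power order, one of the inertia groups equals $G$, since together they generate $G$. The corresponding point is then a rational point of every twist, over any field where it is defined.

\subsection{Finitely generated base fields}

The non-parametricity in Theorem \ref{thm main 2} extends beyond number fields.

\begin{proposition}
Let $E'/F(T)$ be as in Theorem \ref{thm main 2}, with $m>5r$. For every finitely generated field extension $K/F$, infinitely many linearly disjoint Galois extensions of $K$ with group $G$ are not specializations of $E'K/K(T)$.
\end{proposition}

\begin{proof}
Let $K_0$ be the algebraic closure of $F$ in $K$. It is a number field, and $K/K_0$ is regular. By Theorem \ref{thm main 2}(3), there are infinitely many linearly disjoint Galois extensions $L/K_0$ with group $G$ outside $\Sp(E',K_0)$. By regularity, the extensions $LK/K$ are linearly disjoint and have group $G$.

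Suppose that $LK=(E'K)_s$ for some $s\in\Pp^1(K)$. If $s\in\Pp^1(K_0)$, then $LK=(E'K_0)_sK$, so $L=(E'K_0)_s$ by regularity, which is excluded. Hence $s$ is transcendental over $K_0$, and it is the image of a non-constant point of $X'(K\overline{\Qq})$, where $X'$ is the curve with function field $E'$.

As there are at least five branch points, $X'$ has genus at least $2$. By the theorem of de Franchis (see \cite{Lan83}), a variety over $\overline{\Qq}$ has only finitely many dominant rational maps to such a curve. So there are only finitely many possibilities for $s$, and all but finitely many of the extensions $LK/K$ lie outside $\Sp(E',K)$.
\end{proof}

\begin{thebibliography}{DGH21}

\bibitem[Bec91]{Bec91} S. Beckmann, {\it On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. 419 (1991), 27--53.

\bibitem[CW18]{CW18} P. L. Clark and L. D. Watson, {\it ABC and the Hasse principle for quadratic twists of hyperelliptic curves}, C. R. Math. Acad. Sci. Paris 356 (2018), 911--915.

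\bibitem[Coh81]{Coh81} S. D. Cohen, {\it The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) 43 (1981), 227--250.

\bibitem[DaG95]{DaG95} H. Darmon and A. Granville, {\it On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543.

\bibitem[D\`eb99]{Deb99} P. D\`ebes, {\it Galois covers with prescribed fibers: the Beckmann--Black problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 273--286.

\bibitem[D\`eb17]{Deb17} P. D\`ebes, {\it On the Malle conjecture and the self-twisted cover}, Israel J. Math. 218 (2017), 101--131.

\bibitem[DeG12]{DeG12} P. D\`ebes and N. Ghazi, {\it Galois covers and the Hilbert--Grunwald property}, Ann. Inst. Fourier 62 (2012), 989--1013.

\bibitem[DGH21]{DGH21} V. Dimitrov, Z. Gao and P. Habegger, {\it Uniformity in Mordell--Lang for curves}, Ann. of Math. (2) 194 (2021), 237--298.

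\bibitem[DZ94]{DZ94} R. Dvornicich and U. Zannier, {\it Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 421--443.

\bibitem[Gra07]{Gra07} A. Granville, {\it Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. IMRN (2007), no. 8.

\bibitem[K\"on17]{Koe17} J. K\"onig, {\it Non-parametricity of rational translates of regular Galois extensions}, Acta Arith. 179 (2017), 267--275; arXiv:1612.08035.

\bibitem[KL18]{KL18} J. K\"onig and F. Legrand, {\it Non-parametric sets of regular realizations over number fields}, J. Algebra 497 (2018), 302--336; arXiv:1612.06577.

\bibitem[KL21]{KL21} J. K\"onig and F. Legrand, {\it Density results for specialization sets of Galois covers}, J. Inst. Math. Jussieu 20 (2021), 1455--1496; arXiv:1904.05051.

\bibitem[KLN19]{KLN19} J. K\"onig, F. Legrand and D. Neftin, {\it On the local behaviour of specializations of function field extensions}, Int. Math. Res. Not. IMRN (2019), no. 9, 2951--2980; arXiv:1709.03094.

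\bibitem[Lan83]{Lan83} S. Lang, {\it Fundamentals of Diophantine geometry}, Springer, New York, 1983.

\bibitem[Leg16]{Leg16} F. Legrand, {\it Specialization results and ramification conditions}, Israel J. Math. 214 (2016), 621--650; arXiv:1310.2189.

\bibitem[Leg18]{Leg18} F. Legrand, {\it On parametric extensions over number fields}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 551--563; arXiv:1602.06706.

\bibitem[Ser92]{Ser92} J.-P. Serre, {\it Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem[Sil93]{Sil93} J. H. Silverman, {\it A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. (2) 47 (1993), 385--394.

\end{thebibliography}

\end{document}
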